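\documentclass[11pt,a4paper,DIV=10]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}[subsection]
\theoremstyle{definition}
\newtheorem{question}{Question}
\newenvironment{claimproof}
 {\renewcommand{\qedsymbol}{$\scriptstyle\Box$}\begin{proof}}{\end{proof}}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\title{\LARGE Tiling with few monochromatic bounded-degree graphs without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

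\begin{abstract}
Let $F_1,F_2,\ldots$ be graphs of maximum degree at most $\Delta$, where $F_m$ has $m$ vertices. Corsten and Mendon\c{c}a showed that the vertex set of any $r$-edge-coloured complete graph splits into at most $\exp(\exp(r^{O(r\Delta^3)}))$ monochromatic copies of these graphs. We give a short, self-contained proof that uses neither a regularity lemma nor the blow-up lemma. It lowers the bound to $r^{O(r\Delta^3)}$, and so also confirms a conjecture of Grinshpun and S\'ark\"ozy.
\end{abstract}

\section{Introduction and main results}

Two cycles, one red and one blue, always suffice to partition the vertices of a red--blue coloured complete graph, provided that degenerate cycles are allowed. This was conjectured by Lehel and established in full by Bessy and Thomass\'e~\cite{BT}. With $r$ colours, the number of monochromatic cycles needed is still independent of the order of the graph. Erd\H{o}s, Gy\'arf\'as and Pyber~\cite{EGP} obtained the bound $O(r^2\log r)$, which Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi~\cite{GRSS} reduced to $O(r\log r)$.

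We are concerned with the analogous problem for arbitrary graphs of bounded degree. Write $\cF_\Delta$ for the class of sequences $\cF=\{F_1,F_2,\ldots\}$ in which $F_m$ is a graph with $m$ vertices and maximum degree at most $\Delta$. Given $\cF$ and an edge-coloured graph, a \emph{tile} is a monochromatic copy of some $F_m$. In particular, a single vertex is a tile. The \emph{tiling number} $\tau_r(\cF)$ is the least $t$ such that the vertex set of every $r$-edge-coloured complete graph can be partitioned into at most $t$ tiles, and is infinite if there is no such $t$.

Grinshpun and S\'ark\"ozy~\cite{GS} showed that $\tau_2(\cF)\le 2^{O(\Delta\log\Delta)}$ for $\cF\in\cF_\Delta$, and that some sequences require $2^{\Omega(\Delta)}$ tiles. For more colours they predicted the following.

\begin{conj}[Grinshpun--S\'ark\"ozy~\cite{GS}]\label{conj}
For each $r$ there is a constant $C_r$ such that $\tau_r(\cF)\le\exp(\Delta^{C_r})$ whenever $\Delta\ge2$ and $\cF\in\cF_\Delta$.
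\end{conj}

Bustamante, Corsten, Frankl, Pokrovskiy and Skokan~\cite{BCFPS} proved that the tiling number is finite for powers of cycles. Finiteness for all $\cF\in\cF_\Delta$ is the main theorem of Corsten and Mendon\c{c}a~\cite{CM}, who showed that
\begin{equation}\label{eq:CM}
  \tau_r(\cF)\le\exp\bigl(\exp\bigl(r^{Kr\Delta^3}\bigr)\bigr)
\end{equation}
for an absolute constant $K$. Their proof runs a recursive density increment on top of the Duke--Lefmann--R\"odl regularity lemma, a quantitative blow-up lemma, the Hajnal--Szemer\'edi theorem and a Ramsey bound of Fox and Sudakov~\cite{FS}. Gir\~ao and Janzer~\cite{GJ} later obtained the bound $\exp(O_r(\Delta))$ for sequences of bipartite graphs. To our knowledge, \eqref{eq:CM} has remained the best general bound for $r\ge3$.

We give a simpler proof of \eqref{eq:CM}, in which both exponentials disappear.

\begin{thm}\label{thm:main}
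For some absolute constant $K$, all integers $r,\Delta\ge2$ and all $\cF\in\cF_\Delta$,
\[
  \tau_r(\cF)\le r^{Kr\Delta^3}.
\]
In particular, \eqref{eq:CM} and Conjecture~\ref{conj} hold.
\end{thm}

The new ingredient is an absorption lemma (Lemma~\ref{lem:abs}) whose proof consists of one union bound and one maximal matching. We also use two elementary lemmas from the literature, due to Dragani\'c and Sudakov~\cite{DS} and to Montgomery~\cite{M}. Both are proved here in the form we need, so the only results we quote are Hall's theorem and the classical bound $R_r(K_k)\le r^{rk}$ on Ramsey numbers~\cite{ES}.

Section~\ref{sec:overview} outlines the argument and says where its parts come from. Section~\ref{sec:tools} states the two borrowed lemmas, whose proofs are in Appendix~\ref{app}. We prove the absorption lemma and Theorem~\ref{thm:main} in Section~\ref{sec:proof}, and close with a question in Section~\ref{sec:remarks}.

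\section{Proof overview}\label{sec:overview}

We follow the absorption scheme of Erd\H{o}s, Gy\'arf\'as and Pyber~\cite{EGP}, repeated in rounds as in~\cite{BCFPS,CM}. In each round we first set aside a \emph{reservoir}, which is a set that can be partitioned into few tiles however many of its designated vertices are taken away. Any monochromatic copy of a suitable bounded-degree graph, built from Montgomery's template, is a reservoir. Next we cover all but a tiny part of what is left greedily. Finally, we use designated vertices to cover each leftover vertex that forms many monochromatic cliques with them. The remaining vertices go on to the next round. As in~\cite{BCFPS,CM}, Ramsey's theorem applied to a random transversal of the reservoirs bounds the number of rounds.

The difficulty lies in the last step of a round, where a bounded number of tiles must cover \emph{every} such vertex. Let $T$ be the set of uncovered leftover vertices, and suppose that the red neighbourhood of some $v\in T$ contains many red cliques. Then it contains very many red copies of $F_m$, where $m$ is a large multiple of $|T|$. We take one of them and, as Gir\~ao and Janzer~\cite{GJ} do, substitute vertices of $T$ for some of its vertices. We go on until no further substitution is possible.

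To measure progress we do not count the uncovered vertices. Instead we look at the set of $\Delta$-tuples that have a common red neighbour among them. Since there are so many copies to choose from, a union bound over the subsets of $T$ yields one for which the measure of this set drops by a constant. That can happen only a bounded number of times.

\section{Cliques and templates}\label{sec:tools}

From now on we fix $r,\Delta\ge2$ and $\cF\in\cF_\Delta$, and put
\[
  D=200\Delta,\quad q=4D,\quad M=r^{r(q+1)},\quad
  \delta=M^{-3q},\quad \gamma=M^{-7},\quad \eta=\gamma^{4\Delta^2}.
\]
Thus $M\ge R_r(K_{q+1})$. We use without further comment that $M$ exceeds both $3r\Delta^2$ and $16(D+2)^3$. We also fix an $r$-edge-coloured complete graph $G$ with vertex set $V$. The spanning subgraph formed by colour $c$ is denoted by $G_c$, and the neighbourhood of $v$ in $G_c$ by $N_c(v)$.

Let $\mu$ be a probability measure on $V$. We write $\|\mu\|=\max_{v\in V}\mu(v)$, and $\mu^\ell$ for the product measure on $V^\ell$. A map into $V$ is \emph{$\mu$-random} if its values are independent samples from $\mu$. For a subgraph $J$ of $G$, let $\kappa_\mu(J)$ be the probability that $q$ independent samples from $\mu$ are distinct and form a clique in $J$.

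The first lemma is a weighted form of a counting lemma of Dragani\'c and Sudakov~\cite[Lemma~3.2]{DS}.

\begin{lemma}\label{lem:count}
Let $\mu$ be a probability measure on $V$ and let $J$ be a subgraph of $G$ with $\kappa_\mu(J)\ge\delta$. Let $H$ be a graph with $m$ vertices and maximum degree at most $D$, where $(m-1)\|\mu\|\le\gamma$. Then a $\mu$-random map $V(H)\to V$ is an embedding of $H$ into $J$ with probability at least $\gamma^m$.
\end{lemma}

As observed in~\cite{DS}, such a statement gives a linear bound on Ramsey numbers.

\begin{cor}\label{cor:ramsey}
Every non-empty set $A\subseteq V$ contains a monochromatic copy of each graph with at most $\lceil\gamma|A|\rceil$ vertices and maximum degree at most $D$.
\end{cor}

\begin{proof}
If $|A|<M$, then $\lceil\gamma|A|\rceil=1$ and there is nothing to prove. Otherwise, every $M$-subset of $A$ contains a monochromatic $K_q$. By double counting, $A$ contains at least $\binom{|A|}{q}/\binom{M}{q}\ge(|A|/M)^q$ of them. If $\mu$ is uniform on $A$, then $\kappa_\mu(G_c[A])\ge M^{-q}/r\ge\delta$ for some colour $c$, and Lemma~\ref{lem:count} applies.
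\end{proof}

The second lemma is Montgomery's template~\cite{M}, with a larger degree bound and no restriction on $s$.

\begin{lemma}\label{lem:template}
Let $P,Y,Z$ be disjoint sets with $|P|=3s$ and $|Y|=|Z|=2s$, where $s\ge1$ is an integer. There is a bipartite graph $B$ with parts $P$ and $Y\cup Z$ and maximum degree at most $200$ which, for every $Z'\subseteq Z$ of size $s$, contains a perfect matching between $P$ and $Y\cup Z'$.
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We begin with the usual greedy covering, in a form that controls the exact number of vertices left over.

\begin{prop}\label{prop:greedy}
Let $A\subseteq V$ and let $j$ be an integer with $\lfloor\eta^3|A|\rfloor\le j\le|A|$. Then there are at most $1/\eta$ disjoint tiles in $A$ that leave exactly $j$ vertices of $A$ uncovered.
\end{prop}

\begin{proof}
While the number $a$ of uncovered vertices exceeds $j$, use Corollary~\ref{cor:ramsey} to cover $\min\{\lceil\gamma a\rceil,a-j\}$ of them with one tile. Every step but the last multiplies $a$ by at most $1-\gamma$. If $1/\eta$ steps did not suffice, then after these steps the integer $a$ would satisfy $j<a\le e^{-\gamma/\eta}|A|\le\eta^3|A|$, which is impossible.
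\end{proof}

The next lemma provides the reservoirs.

\begin{lemma}\label{lem:reservoir}
For every non-empty $A\subseteq V$ there are sets $U\subseteq W\subseteq A$ with $|U|\ge\eta|A|$ such that, for every $X\subseteq U$, the set $W\setminus X$ can be partitioned into at most $1+1/\eta$ tiles.
\end{lemma}

\begin{proof}
Let $s=\lfloor\gamma|A|/D\rfloor$. If $s=0$, then $\eta|A|<1$ and we let $U=W$ be a single vertex. So assume that $s\ge1$, and note that $s\ge\gamma|A|/(2D)\ge\eta|A|$.

Let $m=3(\Delta+1)s$ and choose an independent set $P$ of size $3s$ in $F_m$. Take sets $Y,Z$ of new vertices and a graph $B$ as in Lemma~\ref{lem:template}. Form a graph $H$ from $F_m-P$ by adding $Y\cup Z$ and, for every edge $pw$ of $B$ with $p\in P$, joining $w$ to all neighbours of $p$ in $F_m$. If any $s$ vertices of $Z$ are deleted from $H$, what remains has a spanning copy of $F_m$: replace each $p\in P$ by its partner in the matching given by Lemma~\ref{lem:template}.

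The graph $H$ has maximum degree at most $200\Delta=D$ and has $m+s\le Ds\le\gamma|A|$ vertices. By Corollary~\ref{cor:ramsey}, $A$ contains a monochromatic copy of $H$, which we identify with $H$. Let $W=V(H)$ and let $U$ consist of any $s$ vertices of $Z$. Given $X\subseteq U$, we have $s\le|Z\setminus X|\le2s$, so Proposition~\ref{prop:greedy} covers all but exactly $s$ vertices of $Z\setminus X$ with at most $1/\eta$ tiles. One copy of $F_m$ covers the rest of $W\setminus X$.
\end{proof}

\subsection{The Absorption Lemma}

For a collection $\cH$ of tiles, let $V(\cH)$ be the set of vertices that it covers.

\begin{lemma}[Absorption Lemma]\label{lem:abs}
Let $\mu$ be a probability measure on $V$, and let $U,R\subseteq V$ be disjoint sets with $3\Delta^2|R|\cdot\|\mu\|\le\gamma$. Then there is a collection $\cH$ of at most $r/\eta$ disjoint tiles in $U\cup R$, each with at most $3\Delta^2|R|$ vertices, such that $U'=U\setminus V(\cH)$ satisfies
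\[
  \kappa_\mu\bigl(G_c[N_c(v)\cap U']\bigr)<\delta
  \qquad\text{for all } v\in R\setminus V(\cH)\text{ and } c\in[r].
\]
\end{lemma}

\begin{proof}
For $T\subseteq R$ and $c\in[r]$, define
\[
  L_c(T)=\bigcup_{v\in T}N_c(v)^\Delta\subseteq V^\Delta
  \qquad\text{and}\qquad
  \lambda(T)=\sum_{c\in[r]}\mu^\Delta\bigl(L_c(T)\bigr).
\]
We choose the tiles one at a time. Let $T\subseteq R$ and $U'\subseteq U$ be the sets of vertices not yet covered, and suppose that $J=G_c[N_c(v)\cap U']$ satisfies $\kappa_\mu(J)\ge\delta$ for some $v\in T$ and $c\in[r]$. We shall find one more tile that decreases $\lambda(T)$ by at least $\eta$. Since $0\le\lambda\le r$, this proves the lemma.

Let $t=|T|$ and $m=3\Delta^2t\ge2t(\Delta^2+1)$. A ball of radius two in $F_m$ has at most $\Delta^2+1$ vertices, so we can greedily pick vertices $y_1,\ldots,y_{2t}$ of $F_m$ at pairwise distance at least three. Their neighbourhoods are disjoint. Enlarge these neighbourhoods to disjoint sets $Q_1,\ldots,Q_{2t}\subseteq V(F_m)$ of size exactly $\Delta$, and order each $Q_i$ so that it becomes a $\Delta$-tuple.

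Call a set $T'\subseteq T$ \emph{heavy} if $\mu^\Delta(L_c(T)\setminus L_c(T'))<\eta$.

\begin{claim}\label{claim:embedding}
There is an embedding $\phi$ of $F_m$ into $J$ such that, for every heavy set $T'$, fewer than $t$ of the tuples $\phi(Q_i)$ lie in $L_c(T)\setminus L_c(T')$.
\end{claim}

\begin{claimproof}
Let $\phi\colon V(F_m)\to V$ be $\mu$-random. The tuples $\phi(Q_i)$ are independent, and each has distribution $\mu^\Delta$. A union bound over $T'$ and over sets of $t$ indices shows that the condition on heavy sets fails with probability at most
\[
  2^t\binom{2t}{t}\eta^t\le(8\eta)^t<\gamma^{3\Delta^2t}=\gamma^m.
\]
On the other hand, Lemma~\ref{lem:count} says that $\phi$ is an embedding into $J$ with probability at least $\gamma^m$.
\end{claimproof}

Fix such a $\phi$. Join $w\in T$ to $i\in[2t]$ if $\phi(Q_i)\in N_c(w)^\Delta$, and take a maximal matching in the resulting bipartite graph. For each matched pair $(w,i)$, replace the vertex $\phi(y_i)$ of $\phi(F_m)$ by $w$. As the $y_i$ form an independent set, the result is again a copy of $F_m$ in colour $c$. This is our new tile. It lies in $U'\cup T$, and the part of $T$ that it leaves uncovered is the set $T'$ of unmatched vertices.

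At least $t$ indices $i$ are unmatched. For each of them, $\phi(Q_i)\in L_c(T)$ because $\phi$ maps into $N_c(v)$, and $\phi(Q_i)\notin L_c(T')$ because the matching is maximal. By Claim~\ref{claim:embedding}, $T'$ is not heavy. Since $L_{c'}(T')\subseteq L_{c'}(T)$ for every colour $c'$, we conclude that $\lambda(T')\le\lambda(T)-\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V_1=V$. For $i=1,2,\ldots$, as long as $V_i$ is non-empty, we carry out the following round.
\begin{enumerate}[(a)]
\item Apply Lemma~\ref{lem:reservoir} to $V_i$ to obtain sets $U_i\subseteq W_i\subseteq V_i$.
\item Apply Proposition~\ref{prop:greedy} to cover $V_i\setminus W_i$ with at most $1/\eta$ tiles, except for a set $R_i$ with $|R_i|\le\eta^3|V_i|\le\eta^2|U_i|$.
\item Let $\mu_i$ be the average of the uniform measures on $U_1,\ldots,U_i$. Apply Lemma~\ref{lem:abs} to $\mu_i$, the uncovered part of $U_1\cup\cdots\cup U_i$, and $R_i$. Let $V_{i+1}$ and $U'_i$ be the parts of $R_i$ and of $U_1\cup\cdots\cup U_i$, respectively, that are still uncovered afterwards.
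\end{enumerate}
Since $U_{j+1}\subseteq R_j$, the sizes $|U_j|$ decrease. Hence $\|\mu_i\|\le1/|U_i|$ and $3\Delta^2|R_i|\cdot\|\mu_i\|\le3\Delta^2\eta^2\le\gamma$, so Lemma~\ref{lem:abs} does apply in~(c). It gives
\begin{equation}\label{eq:poor}
  \kappa_{\mu_i}\bigl(G_c[N_c(v)\cap U'_i]\bigr)<\delta
  \qquad\text{for all } v\in V_{i+1}\text{ and } c\in[r].
\end{equation}

\begin{claim}\label{claim:rounds}
There are fewer than $M$ rounds.
\end{claim}

\begin{claimproof}
Suppose not, and choose $u_j\in U_j$ uniformly and independently for $j\in[M]$. Step~(c) of round $i$ covers at most $(r/\eta)\cdot3\Delta^2|R_i|\le|U_i|/M^3$ vertices. Vertices of $U_j$ are covered only in step~(c) of rounds $i\ge j$, so at most $|U_j|/M^2$ of them are covered in the first $M$ rounds. Thus, with probability at least $1-1/M$, none of $u_1,\ldots,u_M$ is covered in these rounds.

Suppose that this happens. As $M\ge R_r(K_{q+1})$, some $q+1$ of the $u_j$ form a monochromatic clique. So there are a colour $c$ and indices $j_1<\cdots<j_q\le i<M$ such that
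\begin{equation}\label{eq:event}
  u_{j_1},\ldots,u_{j_q}\text{ form a clique in }G_c[N_c(u_{i+1})\cap U'_i].
\end{equation}
Now fix the colour and the indices, and condition on $u_{i+1}$, which lies in $V_{i+1}$. For $j\le i$ and $u\in V$ we have $\mathbb P[u_j=u]\le M\mu_i(u)$. By \eqref{eq:poor}, the event \eqref{eq:event} therefore has probability less than $M^q\delta$. A union bound gives
\[
  1-1/M\le rM^{q+1}\cdot M^q\delta\le1/M,
\]
which is absurd.
\end{claimproof}

After the last round, every uncovered vertex lies in one of the disjoint sets $W_i$, and the covered part of $W_i$ is a subset of $U_i$. By Lemma~\ref{lem:reservoir}, the rest of $W_i$ can be partitioned into at most $1+1/\eta$ tiles. Altogether, the number of tiles is at most
\[
  M\Bigl(\frac1\eta+\frac r\eta+1+\frac1\eta\Bigr)\le\frac{M^2}{\eta}
  =r^{r(800\Delta+1)(28\Delta^2+2)}\le r^{Kr\Delta^3},
\]
where $K=24000$.
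\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

Our bound is $M^{O(\Delta^2)}$, where $M$ is exponential in $\Delta$. The factor $\Delta^2$ arises in only one place. In the proof of Lemma~\ref{lem:abs}, the tuples $\phi(Q_i)$ have to be independent, so only about one vertex of $F_m$ in $\Delta^2$ is available for substitution. Stronger bounds are known for two colours~\cite{GS} and for bipartite graphs~\cite{GJ}. Together with the bound $2^{O_r(\Delta)}m$ of~\cite{DS} on the $r$-colour Ramsey number of $F_m$, they suggest the following question.

\begin{question}
Is $\tau_r(\cF)\le2^{O_r(\Delta)}$ for all $\cF\in\cF_\Delta$?
\end{question}

By the lower bound in~\cite{GS}, this would be optimal.

\appendix
\section{Appendix}\label{app}

Here we prove the two lemmas of Section~\ref{sec:tools}. The first proof is that of Dragani\'c and Sudakov~\cite[Section~2]{DS}, with cardinalities replaced by measures. Its way of avoiding bad tuples is familiar from dependent random choice, see~\cite{FS}.

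\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $\theta=(D+2)\gamma$ and let $w_1,\ldots,w_q$ be independent samples from $\mu$. For $i\in[q]$ and a sequence $S$ of vertices, let $A_i(S)$ be the set of vertices of $J$ that are adjacent in $J$ to all of $w_{i+1},\ldots,w_q$ and to every entry of $S$. Say that $i$ is \emph{narrow} for $S\in V^D$ if some prefix $S'$ of $S$, possibly empty, satisfies $w_i\in A_i(S')$ and $\mu(A_i(S'))<\theta$. Call $S$ \emph{bad} if at least $3D$ indices are narrow for it.

Fix $S\in V^D$ and expose $w_q,w_{q-1},\ldots,w_1$ in this order. The sets $A_i(S')$ are nested and are known before $w_i$ is exposed, so $i$ is narrow with conditional probability less than $\theta$. Hence $S$ is bad with probability at most $2^q\theta^{3D}=(16\theta^3)^D$. The $w_i$ form a $q$-clique in $J$ with probability at least $\delta$. We may therefore fix an outcome in which they do, and in which the set of bad tuples has $\mu^D$-measure at most
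\[
  (16\theta^3)^D/\delta=\bigl(16(D+2)^3M^{-2}\gamma\bigr)^D<\gamma^D.
\]

Call a sequence of length $\ell\le D$ \emph{safe} if appending $D-\ell$ independent samples from $\mu$ gives a bad tuple with probability less than $\gamma^{D-\ell}$. The empty sequence is safe. If $S$ is safe and has length less than $D$, then by Markov's inequality the set of $u\in V$ for which $(S,u)$ is not safe has measure at most $\gamma$.

Let $\phi\colon V(H)\to V$ be $\mu$-random. We reveal its values in phases $1,\ldots,q$. For an unrevealed vertex $x$, let $S_x$ list the images of the revealed neighbours of $x$, in the order in which they were revealed. In phase $i$, go through the unrevealed vertices $x$ in a fixed order, and reveal $\phi(x)$ if $\mu(A_i(S_x))\ge\theta$ and no neighbour of $x$ has yet been revealed in this phase. This step \emph{succeeds} if $\phi(x)$ lies in $A_i(S_x)$, differs from all earlier images, and keeps $S_z$ safe for each unrevealed neighbour $z$ of $x$. Given that all earlier steps succeeded, it does so with probability at least
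\[
  \theta-(m-1)\|\mu\|-D\gamma\ge\gamma.
\]
So with probability at least $\gamma^m$ every step succeeds. In that case $\phi$ is an embedding into $J$, provided that every vertex is revealed.

Suppose that every step succeeds but $x$ is never revealed. There are at least $q-D=3D$ phases $i$ in which no neighbour of $x$ is revealed, and during each of them $\mu(A_i(S_x))<\theta$. During each of them we also have $w_i\in A_i(S_x)$, because $w_i$ is adjacent to $w_{i+1},\ldots,w_q$ and to all images from earlier phases. Thus every extension of the final sequence $S_x$ to a $D$-tuple is bad, contradicting the fact that $S_x$ is safe.
\end{proof}

The template, like the one in~\cite{M}, comes from a random expander.

\begin{proof}[Proof of Lemma~\ref{lem:template}]
Take $20$ independent uniformly random permutations of $[s]$. Write $a\sim b$ if $a=b$ or if one of the permutations sends one of $a,b$ to the other. For $I\subseteq[s]$, let $N(I)$ be the set of all $b$ with $a\sim b$ for some $a\in I$. If $|I|=i\le s/2$ and $|N(I)|<3i/2$, then there is a set $I^*$ of size $\lfloor i/2\rfloor$ such that every permutation maps $I$ into $I\cup I^*$. The probability that this happens for some $I$ is at most
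\[
  \sum_{1\le i\le s/2}\binom si^2\Bigl(\frac{3i}{2s}\Bigr)^{20i}
  \le\sum_{i\ge1}\Bigl(\Bigl(\frac{3e}{2}\Bigr)^2\Bigl(\frac34\Bigr)^{18}\Bigr)^i
  \le\sum_{i\ge1}10^{-i}<1.
\]
So we may assume that $|N(I)|\ge3|I|/2$ whenever $|I|\le s/2$.

Label the vertices by elements of $[s]$, using each label three times in $P$, twice in $Y$ and twice in $Z$. Let $B$ join a vertex of $P$ to a vertex of $Y\cup Z$ whenever their labels are related by $\sim$. All degrees are at most $4\cdot41<200$.

Let $Z'\subseteq Z$ have size $s$. By Hall's theorem, it suffices to show that $|A|+|A'|\le3s$ for all $A\subseteq Y\cup Z'$ and $A'\subseteq P$ with no edge between them. Let $I$ and $I'$ be the sets of labels that occur in $A$ and $A'$. Then $|A|\le\min\{4|I|,\,2|I|+s\}$ and $|A'|\le3|I'|$. Moreover, $I'$ avoids $N(I)$ and $I$ avoids $N(I')$. In particular $I$ and $I'$ are disjoint, so one of them has size at most $s/2$. If it is $I$, then
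\[
  |A|+|A'|\le4|I|+3\bigl(s-\tfrac32|I|\bigr)\le3s.
\]
If it is $I'$, then $|A|+|A'|\le2\bigl(s-\tfrac32|I'|\bigr)+s+3|I'|=3s$.
\end{proof}

\end{document}
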